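\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\fact}[1]{\medskip\noindent\emph{Fact #1:}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Einstein submanifolds of Euclidean space\\ with codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, locally and globally, the nonflat Ricci flat submanifolds of
Euclidean space with codimension two. The complete ones are cylinders over a
Generalized Schwarzschild metric or over one of B\"ohm's doubly warped
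metrics. For complete submanifolds of positive Ricci curvature we settle
dimension four, reduce the higher dimensions to a single case, and show that
B\"ohm's Einstein metrics on spheres embed with codimension two.
\end{abstract}

Let $f\colon M^n\to\R^{n+2}$, $n\geq 4$, be a smooth isometric immersion of a
connected Einstein manifold, with $\mathrm{Ric}=\rho\<\,,\,\>$. Two is the
least codimension in which the sectional curvature can be non-constant, since
by a theorem of Cartan and Fialkow an Einstein hypersurface is flat or is part
of a round sphere; see \cite{DT}.

Dajczer, Onti and Vlachos \cite{DOV2} classified these immersions when $M^n$
is a complete warped product $L^2\times_\varphi F^{n-2}$, the fiber has
constant sectional curvature and $n\geq 5$. They found only a product of
spheres and the Generalized Schwarzschild metric, and they left the case $n=4$
open. In \cite{DOV3} they treated bases of dimension at least five under
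further curvature assumptions. Their results there reduce the question to the
classification of the Ricci flat submanifolds of codimension two, which they
single out as a difficult problem. It was known that these have flat normal
bundle \cite[Exercise 3.18]{DT} and are locally holonomic \cite{DOV1}, and the
pointwise possibilities for $n=4$ were listed in \cite{VZ}.

We solve that problem without assuming any warped product structure. The
answer involves the following two families.
\vspace{1ex}

\noindent{\it The Generalized Schwarzschild submanifolds.}
An immersion is \emph{$m$-rotational} if it has the form
\be\label{rot}
f(x,y)=(h(x),\varphi(x)y),\qquad y\in\Sf^m\subset\R^{m+1}.
\ee
Up to homothety, the Generalized Schwarzschild metric on
$\R^2\times_\varphi\Sf^{k-2}$, $k\geq4$, has base
$ds^2=dt^2+\varphi'^2d\theta^2$, where
$\varphi'^2=1-(\varphi(0)/\varphi)^{k-3}$ and $\varphi(0)=(k-3)/2$.
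A \emph{Generalized Schwarzschild submanifold} is given by \eqref{rot}, with
$h$ any isometric immersion of $(\R^2,ds^2-d\varphi^2)$ into $\R^3$. Such
immersions are constructed in \cite{DOV2}, and the one with $h$ a surface of
rotation is a proper embedding \cite{GZ}.
\vspace{1ex}

\noindent{\it The doubly rotational submanifolds.}
For $p,q\geq2$ consider the metric
\be\label{dw}
dt^2+a^2(t)g_{\Sf^p}+b^2(t)g_{\Sf^q}.
\ee
If one sphere collapses smoothly at each end point of the $t$-interval, it is
defined on $\R^{p+1}\times\Sf^q$, $\Sf^{p+1}\times\Sf^q$ or $\Sf^{p+q+1}$, up
to exchanging the factors. An Einstein metric of this form with $a(0)=0$ is
determined by $\rho$ and $b(0)$; see \cite{Bo1}. B\"ohm proved that the Ricci
flat one, unique up to homothety, is complete on $\R^{p+1}\times\Sf^q$
\cite{Bo2}. He also proved that both compact manifolds carry infinitely many
such Einstein metrics when $p+q\leq8$ \cite{Bo1}. We call an isometric
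immersion of \eqref{dw} \emph{doubly rotational} if it has the form
\be\label{dr}
f(t,y,z)=(\psi(t),a(t)y,b(t)z),\qquad \|\psi'\|^2=1-a'^2-b'^2.
\ee
The codimension is two when $\psi$ is real valued.
\vspace{1ex}

Our main result is the following.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+2}$ be an isometric immersion of a complete, simply
connected, nonflat and Ricci flat manifold. Then $M^n=M_0^k\times\R^{n-k}$ and
$f=f_0\times id$, where one of the following holds:
\begin{itemize}
\item[(i)] $f_0$ is a Generalized Schwarzschild submanifold.
\item[(ii)] $M_0^k=\R^{p+1}\times\Sf^q$, $p,q\geq2$, carries B\"ohm's Ricci
flat metric and $f_0$ is the doubly rotational embedding \eqref{dr}.
\end{itemize}
All of these cases occur.
\end{theorem}

The local classification is Theorem \ref{local} below. For positive Ricci
curvature we prove the following.

\begin{theorem}\label{pos}
Let $f\colon M^n\to\R^{n+2}$ be an isometric immersion of a complete simply
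connected Einstein manifold with $\rho>0$ and non-constant sectional
curvature. Then $f$ has flat normal bundle and at most four distinct principal
normals at any point. Moreover:
\begin{itemize}
\item[(i)] If $n=4$, then $f$ is the product of two round $2$-spheres.
\item[(ii)] If there are never more than three principal normals, then $f$ is
a product of two round spheres or is doubly rotational.
\item[(iii)] In all cases, $f$ is equivariant for an action of a product of
special orthogonal groups with cohomogeneity at most three.
\end{itemize}
Conversely, every compact Einstein manifold of the form \eqref{dw} embeds
isometrically with codimension two. In particular, so do infinitely many
non-homothetic Einstein metrics on $\Sf^n$ for $5\leq n\leq 9$.
\end{theorem}

As a consequence, both the restriction on the dimension and the one on the
fiber can be removed from the main theorem of \cite{DOV2}.

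\begin{corollary}\label{cor}
Let $f\colon M^n=L^2\times_\varphi F^{n-2}\to\R^{n+2}$, $n\geq4$, be an
isometric immersion of a complete simply connected Einstein manifold of
non-constant sectional curvature. Then either $f$ is a product of two round
spheres, or it is a Generalized Schwarzschild submanifold, or $\varphi$ is
constant, $L^2=\R^2$ and $f$ is a cylinder as in Theorem \ref{main}.
\end{corollary}

We do not obtain a full classification for $\rho\neq0$. The cases that remain
are stated at the end of the paper.

The proofs start from the fact, used in \cite{DOV1}, that the principal
normals lie on a circle. Section~1 shows that the Gauss and Codazzi equations
leave room for at most four of them. We often use that Einstein metrics are
real analytic \cite[5.26]{Be}, but $f$ is not assumed to be analytic.

\section{Principal normals on a circle}

The notation of this section is not used elsewhere.

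\begin{proposition}\label{four}
Let $\sum_{j=1}^sv_j^2dx_j^2$ be a Riemannian metric whose coordinate planes
have sectional curvature $K_{jk}$. Let $\eta_j=c+re^{2i\theta_j}$, $r>0$, be
smooth maps into $\C=\R^2$ that are pairwise distinct and pairwise not
antipodal on the circle of center $c$ and radius $r$. If
$$
\p_k\eta_j=(\p_k\log v_j)(\eta_k-\eta_j)\quad\text{and}\quad
K_{jk}=\<\eta_j,\eta_k\>\quad\text{for }j\neq k,
$$
then $s\leq4$.
\end{proposition}

\proof Suppose that $s\geq5$. Set $\theta_{jk}=\theta_j-\theta_k$ and
$u_{jk}=\cot\theta_{jk}$, which is finite and nonzero. For an auxiliary
variable $\theta$ write $U_k=\cot(\theta-\theta_k)$, $z=e^{2i\theta}$ and
$z_k=e^{2i\theta_k}$. Define real functions $a_k,b_k,\tau_k,y_k,\hat v_k$ by
$$
\p_kc+z_k\p_kr=-2rz_k(a_k-ib_k),\quad \tau_k=\p_k\theta_k-b_k,\quad
y_k=\p_k\textstyle\sum_l\theta_l-3b_k
$$
and $\hat v_k=rv_k$. Separating real and imaginary parts, the first hypothesis
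becomes
\be\label{cod}
\p_k\theta_j=b_k-a_ku_{jk},\qquad
\p_k\log\hat v_j=a_k(u_{jk}^2-1)-2b_ku_{jk},\qquad j\neq k.
\ee
The first equation is of Loewner type, and Fact 1 below is a system of the
kind introduced by Gibbons and Tsarev \cite{GT}.

Whenever two arbitrary indices are fixed we call them $1$ and $2$, and we write
$u=u_{12}$, $S=1+u^2$ and $\sigma_k=\p_k(\theta_1+\theta_2)-2b_k$. A pair of
functions $w=(w_1,w_2)$ is called \emph{admissible} if
$$
\p_2w_1=\p_1w_2=S(a_1w_2+a_2w_1).
$$

\fact1 The pairs $a$, $b$, $\sigma$ and $y$ are admissible.
\medskip

For $l\neq1,2$, equation \eqref{cod} and the addition formulas give
$\p_1u_{l2}=Sa_1(u_{l1}-u_{l2})$ and $\p_2u_{l1}=Sa_2(u_{l2}-u_{l1})$. Thus
the symmetry of $\p_1\p_2\theta_l$ reads
$$
\p_1b_2-\p_2b_1+(\p_2a_1-2Sa_1a_2)u_{l1}-(\p_1a_2-2Sa_1a_2)u_{l2}=0.
$$
There are at least three values of $l$, while a nontrivial combination of
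$1,U_1,U_2$ has at most two zeros modulo $\pi$. Hence $a$ is admissible and
$\p_1b_2=\p_2b_1$. The symmetry of $\p_1\p_2\log\hat v_l$ now reads
$(u_{l1}-u_{l2})(\p_1b_2-S(a_1b_2+a_2b_1))=0$, so $b$ is admissible. It also
follows that $(a_1u_{l1},a_2u_{l2})$ is admissible. Next,
$\sigma=(\tau_1+ua_1,\tau_2-ua_2)$ and
\be\label{tau}
\begin{gathered}
\p_1\theta_{12}=\sigma_1-2ua_1,\qquad \p_2\theta_{12}=-\sigma_2-2ua_2,\\
\p_2\tau_1=-\p_1(ua_2)=Sa_2(\tau_1-3ua_1).
\end{gathered}
\ee
These give that $\sigma$ is admissible. Finally, $y$ is a linear combination
of the preceding pairs with constant coefficients.
\medskip

Put $\beta_k=\tau_k-4b_k$ and
$C_k=\p_ka_k-a_k\p_k\log\hat v_k-2b_k\beta_k-2a_k^2$. For a function $g$ of
$\theta$, which may also depend on the point, define
$$
\Lambda_k(g)=\hat v_k^{-2}
\big(\tfrac12a_k^2g''+a_k\beta_kg'+C_kg\big)\big|_{\theta=\theta_k}.
$$
For a set of indices $J$ let $p_J=\prod_{j\in J}\sin(\theta-\theta_j)$ and
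$$
I^J_k(g)=\Lambda_k\big(g\sin^2(\theta-\theta_k)/p_J^2\big),\qquad
I^J=\sum_{k=1}^sI_k^J.
$$

\fact2 If $J$ has four elements, then $I^J(1)=-8$.
\medskip

For $j,l\in J$ set $p_j=p_J'(\theta_j)$ and
$\omega_{jl}=\sin^2\theta_{jl}/(p_jp_l)$. By Lagrange interpolation,
$\sum_jz_j^m/p_j$ vanishes for $|m|\leq1$ and has modulus $8$ for $m=\pm2$.
Hence $\sum_l\omega_{jl}=0$ and $\sum_{j<l}\omega_{jl}\sin^2\theta_{jl}=4$.
The second hypothesis and the formula for a conformal change show that the
metric $\sum\hat v_j^2dx_j^2$ has curvatures
$\hat K_{jl}=-2\sin^2\theta_{jl}+w_j+w_l$ for some functions $w_j$. Therefore
$$
\sum_{j<l}\omega_{jl}\hat K_{jl}=-8.
$$
On the other hand, with $e_k=\p_k/\hat v_k$ and $\gamma_{jk}=e_k\log\hat v_j$,
\be\label{curv}
-\hat K_{jl}=e_l\gamma_{jl}+\gamma_{jl}^2+e_j\gamma_{lj}+\gamma_{lj}^2
+\sum_{k\neq j,l}\gamma_{jk}\gamma_{lk}.
\ee
We collect the terms of $\sum\omega_{jl}\hat K_{jl}$ in which the second index
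of $\gamma$ is $k$. We omit the index $k$ and the common factor
$\hat v_k^{-2}$. Let $\gamma=a(U^2-1)-2bU$, let $[\,\cdot\,]$ be the divided
difference in $U$ at the nodes $u_{jk}$, $j\in J\smallsetminus\{k\}$, and let
$P$ be the product of the corresponding $\sin\theta_{jk}$. Since
$\sin\theta_{jl}=\sin\theta_{jk}\sin\theta_{lk}(u_{lk}-u_{jk})$, the products
$\gamma_{jk}\gamma_{lk}$ contribute
$$
P^{-2}\big([U\gamma]^2-[\gamma][U^2\gamma]\big).
$$
If $k\notin J$, this equals $a^2/P^2$, which is $I_k^J(1)$.

If $k\in J$, then $[\gamma]=a$, $[U\gamma]=ah_1-2b$ and
$[U^2\gamma]=ah_2-2bh_1-a$, where $h_m$ are the complete symmetric polynomials
of the three nodes. Put $\dot a=\p_ka-a\p_k\log\hat v_k$. At the nodes we have
$\p_kU=(1+U^2)(aU+\tau)$, so the remaining terms contribute
$$
P^{-2}\big[3a^2U^4+2a(\tau-3b)U^3+(\dot a+4b^2-2b\tau)U^2\big].
$$
The total is $P^{-2}(a^2(2h_2+h_1^2+1)+2a\beta h_1+\dot a-2b\beta)$. This is
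again $I^J_k(1)$, because $G=\sin^2(\theta-\theta_k)/p_J^2$ satisfies
$G=P^{-2}$, $G'=2h_1G$ and $G''=(4h_2+2h_1^2+6)G$ at $\theta_k$.

\fact3 We have $s=5$. For $J=\{1,\dots,5\}$, the functional $I=I^J$ satisfies
$I(1)=-16$ and $I(z)=I(z^{-1})=0$.
\medskip

Suppose that $J$ is a set of six indices. By Fact 2, the function
$$
(\xi,\zeta)\mapsto I^J\big(\sin^2(\theta-\xi)\sin^2(\theta-\zeta)\big)+8
$$
vanishes at $(\theta_j,\theta_l)$ for distinct $j,l\in J$. It has degree one as
a trigonometric polynomial in each of $2\xi$ and $2\zeta$, so it vanishes
identically. But its constant term is $I^J(1)/4+8$, and the coefficient of
$e^{2i(\xi-\zeta)}$ is $I^J(1)/16$. This contradiction gives $s=5$. Now Fact 2
says that $I(\sin^2(\theta-\theta_j))=-8$ for five values of $j$, and the rest
follows.

\fact4 Any two indices satisfy
\be\label{F}
(2u^2-1)(a_1y_2-a_2y_1)=u(9a_1a_2+y_1y_2).
\ee

Let $T_k=\p_k+(b_k-a_kU_k)\p_\theta$. We first claim that
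$$
\p_2\Lambda_1(g)=\Lambda_1(T_2g+\Theta g),\qquad
\Theta=2a_2U_2(U_2-u)+4a_2+4b_2U_2.
$$
Note that $\p_2\log\hat v_1=Sa_2-\Theta(\theta_1)/2$. Comparing the
coefficients of $g''$, $g'$ and $g$, the claim reduces to $\p_2a_1=2Sa_1a_2$
together with
\begin{align*}
\p_2\beta_1&=Sa_2\beta_1-Sa_1(3ua_2+4b_2),\\
\p_2C_1&=2Sa_2C_1+Sa_1^2\big(2(S+u^2)a_2+4ub_2\big)-Sa_1\beta_1(2ua_2+4b_2).
\end{align*}
The first of these follows from Fact 1 and \eqref{tau}. For the second, use in
addition that
$$
\p_2\p_1a_1=2\p_1(Sa_1a_2),\qquad
\p_2\p_1\log\hat v_1=\p_1(Sa_2-2a_2-2ub_2)
$$
and $\p_1u=-S(\tau_1-ua_1)$.

Now $T_k\log|\sin(\theta-\theta_l)|$ equals $a_k(u_{lk}U_k+1)$ for $l\neq k$,
and $-a_kU_k^2-\tau_kU_k$ for $l=k$. Also $y_k=2b_k+\tau_k-a_kh$, where
$h=\sum_{l\neq k}u_{lk}$. Writing $I_j=I_j^J$, the claim therefore gives
\be\label{transport}
\p_kI_j(g)=I_j(\mathcal D_kg)\ \text{ for }j\neq k,\qquad
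\mathcal D_k=T_k+4a_kU_k^2+2y_kU_k-2a_k.
\ee
Take $g=(z-z_k)^3/z$. Then
$$
\mathcal D_kg=\big(a_kU_k^2+(2y_k-3\tau_k-ia_k)U_k-2a_k+4ib_k+3i\tau_k\big)g.
$$
Up to a constant factor and terms of third order, this is
$a_k(\theta-\theta_k)+(2y_k-3\tau_k)(\theta-\theta_k)^2$. Hence
$I_k(\mathcal D_kg)$ is a multiple of $2y_k-3\tau_k+2a_kh+\beta_k=0$. Since
also $I_k(g)=0$, we obtain $\p_kI(g)=I(\mathcal D_kg)$ from \eqref{transport}.

Let $\mu=I(z^2)$. As $U_k=i(z+z_k)/(z-z_k)$, Fact 3 yields
$$
I(g)=\mu-48z_k^2,\qquad I(U_kg)=i(\mu+16z_k^2),\qquad
I(U_k^2g)=-\mu-16z_k^2.
$$
With $Z_k=3a_k+iy_k$, we conclude that
$$
\p_k\mu=(-2a_k+2iy_k+4ib_k)\mu+32z_k^2Z_k.
$$
By Fact 1, the symmetry of $\p_1\p_2\mu$ is the equation
$$
z_2^2\big(\p_1Z_2+(2a_1+4iua_1-2iy_1)Z_2\big)
=z_1^2\big(\p_2Z_1+(2a_2-4iua_2-2iy_2)Z_1\big).
$$
Substituting $\p_1Z_2=\p_2Z_1=S(a_1Z_2+a_2Z_1)$ and $z_1/z_2=(u+i)/(u-i)$
gives \eqref{F}.

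\fact5 At any point, $(a_k,y_k)\neq(0,0)$ for at most one index $k$.
\medskip

Otherwise this holds for $k=1,2$ on an open set. For a constant $m$ let
$\kappa=mu-1/u$, with primes now denoting derivatives in $u$.

Suppose first that $a_1=0$ on an open subset, and take $m=2$. Then $y_1\neq0$,
and \eqref{F} gives $a_2\neq0$ and $y_2/a_2=-\kappa$. An admissible pair now
satisfies $\p_1(w_2/a_2)=Sw_1$ and $\p_2w_1=Sa_2w_1$, while
$\p_1u=-S\sigma_1$. Thus $y_1=\kappa'\sigma_1$, so $\sigma_1\neq0$ and
$\p_2\kappa'=0$. Hence $\p_2u=0$, that is, $\sigma_2/a_2=-2u$. Applying $\p_1$
gives $S\sigma_1=2S\sigma_1$, a contradiction.

We may therefore assume that $a_1a_2\neq0$. Put $D_k=a_k^{-1}\p_k$,
$q_k=D_k\theta_{12}$, $Q=q_1q_2$ and
$$
\Box=(a_1a_2)^{-1}\p_1\p_2=D_1D_2+2SD_2=D_2D_1+2SD_1.
$$
By \eqref{cod} and Fact 1, $\Box\theta_{12}=S(q_1+q_2-4u)$. Let $w$ be
admissible, $t_k=w_k/a_k$ and $\delta=t_2-t_1$. Then
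$D_2t_1=-D_1t_2=S\delta$, and so
$$
\Box t_1=(D_1S+S^2)\delta-SD_1t_1,\qquad
\Box t_2=-(D_2S+S^2)\delta-SD_2t_2.
$$
Assume that
\be\label{Fm}
\kappa\delta-t_1t_2=4m+1
\ee
with $m>0$. Equivalently, $XY=N$, where $X=\kappa-t_1$, $Y=\kappa+t_2$ and
$N=\kappa^2+4m+1$. In particular, $X$, $Y$ and $\delta$ are nonzero. Applying
$D_1$ and $D_2$ to \eqref{Fm} gives
$$
YD_1t_1=\delta(D_1\kappa-SX),\qquad XD_2t_2=-\delta(D_2\kappa-SY).
$$
Applying $\Box$ to \eqref{Fm} and dividing by $\delta$ then gives
$$
\Box\kappa-S(D_1\kappa+D_2\kappa)-XD_2S-YD_1S-2\kappa S^2
=\frac{2\kappa}{N}(D_1\kappa-SX)(D_2\kappa-SY).
$$
In terms of $\Sigma=Xq_2+Yq_1$, this is
$$
(u\kappa'+\tfrac12S\kappa'')Q+u\Sigma+2S(u\kappa'-\kappa)
=\kappa\kappa'S(\kappa'Q+\Sigma)/N.
$$
Set $\epsilon=u^{-2}$, $\nu=\epsilon N=\epsilon^2+(2m+1)\epsilon+m^2$ and
$e=m(m-2)-(1+\epsilon)^2$. The last equation becomes
\be\label{step}
\big((1+\epsilon)\nu+(m+\epsilon)e\big)Q+e\Sigma=4u^2(1+\epsilon)\nu.
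\ee

We use this twice. By \eqref{F}, the pair $y$ satisfies \eqref{Fm} with $m=2$.
Here $N=u^2(1+\epsilon)(4+\epsilon)$, and \eqref{step} reads
\be\label{first}
\Sigma=2Q-4u^2(4+\epsilon).
\ee
Next take the admissible pair $y+2\sigma$ and $m=6$. By \eqref{tau}, the
corresponding functions are $\tilde X=X-2q_1$ and $\tilde Y=Y-2q_2$. Then
$$
\tilde X\tilde Y=N-2\Sigma+4Q=u^2(4+\epsilon)(9+\epsilon),
$$
which is precisely \eqref{Fm} for $m=6$. Since $\tilde\Sigma=\Sigma-4Q$,
equations \eqref{step} and \eqref{first} give
$8(4+\epsilon)^2(Q-4u^2)=0$. Thus $Q=4u^2$ and $\Sigma=-8u^2-4$. But then
$$
(Xq_2-Yq_1)^2=\Sigma^2-4NQ=-16u^2<0,
$$
and this proves Fact 5.
\medskip

By Fact 5, there is an open set on which $a_k=y_k=0$ for all $k$ in a set $J$
of four indices. For these we have $\beta_k=-6b_k$ and $C_k=12b_k^2$, so
$I^J_k(1)\geq0$. For the fifth index, $I_k^J(1)$ is a positive multiple of
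$a_k^2$. This contradicts Fact~2.\qed

\section{The local case}

From now on $\alpha$ is the second fundamental form of $f$,
$H=\mathrm{tr}\,\alpha$, and $\nu$ is the index of relative nullity. In this
section $\rho\geq0$ and the sectional curvature is not constant. We call a
point \emph{general} if the curvature tensor there is not that of a space form.
By analyticity, the general points form an open dense set.

\begin{lemma}\label{circle}
The normal bundle of $f$ is flat, and the principal normals lie on the circle
\be\label{circ}
\|\eta\|^2-\<\eta,H\>+\rho=0.
\ee
At a general point no two of them are antipodal.
\end{lemma}

\proof We work at a general point. Let $c=H/2$, and for an orthonormal normal
frame put $B_j=A_{\xi_j}-\<c,\xi_j\>I$. The Gauss equation gives
$B_1^2+B_2^2=r^2I$ with $r^2=\|c\|^2-\rho$. Hence $B_1^2$, $B_2^2$ and
$B_1B_2+B_2B_1$ commute with $B_1$ and $B_2$. If $X$ is a common eigenvector of
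these three operators and of $B_1$, then $X$ and $B_2X$ span an invariant
subspace. Thus the tangent space splits into invariant lines and irreducible
planes, and on such a plane $B_1$ and $B_2$ are traceless.

The vector $\sum_j(\mathrm{tr}B_j)\xi_j=(2-n)c$ has length at least $(n-2)r$.
A line with principal normal $\eta$ contributes $\eta-c$ to it, which has
length $r$. If there is an irreducible plane or an antipodal pair, it follows
that $\rho=0$ and that the remaining $n-2$ principal normals vanish. Then the
point is flat, a contradiction.\qed
\vspace{2ex}

On an open set where the number of distinct principal normals is constant, $f$
is locally holonomic \cite[Theorem 1]{DOV1}. That is, there are orthogonal
coordinates, with metric $\sum v_j^2dx_j^2$, that diagonalize $\alpha$. Let
$\eta_1,\dots,\eta_n$ be the corresponding principal normals, written in a
parallel normal frame, and let $\Gamma_{jk}=\p_k\log v_j$. The Codazzi and
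Gauss equations are
\be\label{GC}
\p_k\eta_j=\Gamma_{jk}(\eta_k-\eta_j),\qquad K_{jk}=\<\eta_j,\eta_k\>,
\qquad j\neq k.
\ee

\begin{lemma}\label{mult}
On such an open set of general points, let $\eta\neq0$ be a principal normal
whose eigenbundle $E$ has rank $m\geq2$. Then $m\leq n-2$, and
$\Gamma_{jk}=0$ whenever $\eta_k=\eta\neq\eta_j$. All principal normals are
parallel along $E$, and $f$ is locally $m$-rotational with the leaves of $E$ as
orbits.
\end{lemma}

\proof If $m\geq n-1$, the Einstein condition makes all $K_{jk}$ equal. So
$m\leq n-2$. Let $\eta_k=\eta$ and $V=\p_kH$. Since $m\geq2$, we have
$\p_k\eta=0$. Differentiating \eqref{circ} gives $\<V,\eta\>=0$ and, for
$\eta_j\neq\eta$,
$$
\Gamma_{jk}\|\eta-\eta_j\|^2=\<\eta-\eta_j,V\>.
$$
Thus $TV=V$, where $T$ is the sum of the orthogonal projections onto the $n-m$
chords $\eta-\eta_j$. If $V\neq0$, then $T\eta=(n-m-1)\eta$ because
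$\mathrm{tr}\,T=n-m$. The diameter $2\eta-H$ projects to $\eta-\eta_j$ on each
chord, so $T(2\eta-H)=n\eta-H$. Taking the inner product with $\eta$ and using
\eqref{circ}, we obtain
$$
m\|\eta\|^2+(n-m-2)\rho=0,
$$
which is impossible. Hence $V=0$, and so $\Gamma_{jk}=0$ and $\p_k\eta_j=0$.

It now follows from \eqref{GC} that the metric is locally a warped product
whose fibers are the leaves of $E$. Let $\varphi$ be the warping function.
Since $\alpha(E,E^\perp)=0$, the map $\varphi^{-1}f_*|_E$ does not depend on
the point of the base. The leaves are pieces of round spheres because
$\eta\neq0$, and integration gives \eqref{rot}; compare \cite{No}.\qed
\vspace{2ex}

Different principal normals as in Lemma \ref{mult} give rotations in mutually
orthogonal subspaces, since their leaves are everywhere orthogonal.

\begin{theorem}\label{local}
Let $f\colon M^n\to\R^{n+2}$ be an isometric immersion of an Einstein manifold
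with $\rho\geq0$ and non-constant sectional curvature. Then $f$ has at most
four distinct principal normals at any point. If $\rho=0$, at most three of
them are nonzero, and each point of an open dense subset has a neighborhood on
which $f=f_0\times id$, where $f_0$ is one of the following, with $k\geq4$:
\begin{itemize}
\item[(i)] A Ricci flat submanifold $N^k\to\R^{k+2}$ that is
$(k-2)$-rotational or doubly rotational.
\item[(ii)] The cone over an Einstein submanifold $N^k\to\Sf^{k+2}$ of Ricci
curvature $k-1$ that is $(k-2)$-rotational or doubly rotational.
\end{itemize}
\end{theorem}

\proof By semicontinuity, it suffices to work on an open set of general points
where $\nu$ and the number of principal normals are constant.

Suppose first that $\rho=0$ and $\nu>0$. Along a straight line in a leaf of
relative nullity, the distinct nonzero principal normals are
$\eta_j/(1+\gamma_jt)$, where the $-\gamma_j$ are the eigenvalues of the
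splitting tensor. If $m_j$ are their multiplicities, then \eqref{circ} reads
$$
\sum_l\frac{m_l\<\eta_j,\eta_l\>}{1+\gamma_lt}=\frac{\|\eta_j\|^2}{1+\gamma_jt}.
$$
Fix one of the values $\gamma$ and let
$H_\gamma=\sum_{\gamma_l=\gamma}m_l\eta_l$. Then $\<\eta_j,H_\gamma\>$ equals
$\|\eta_j\|^2$ if $\gamma_j=\gamma$, and vanishes otherwise. A line through the
origin contains at most one nonzero point of the circle. So if the $\gamma_j$
were not all equal, there would be exactly two nonzero principal normals,
orthogonal and simple, and the point would be flat. Hence the conullity
distribution is umbilical. It is well known \cite[Chapter 7]{DT} that then
$f=f_0\times id$ locally, where $f_0$ either has no relative nullity or is a
cone whose relative nullity is the radial direction. Removing or adding
Euclidean factors, we may thus assume that $\nu=1$ when $\rho=0$. When $\rho>0$
we have $\nu=0$.

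Now every multiple principal normal is nonzero. Keep one coordinate for each
distinct principal normal and freeze the others. By Lemma \ref{mult}, the
frozen coordinates contribute nothing to the expression \eqref{curv} for the
curvatures between the remaining ones. Thus Proposition \ref{four} applies to
the slice, by Lemma \ref{circle} and \eqref{GC}. This proves both bounds.

Let $\rho=0$, and let $k$ be the sum of the multiplicities of the nonzero
principal normals. At a nonflat point these multiplicities are
$$
(1,1,k-2),\quad(1,p,q),\quad(p,q)\quad\text{or}\quad(p,q,p'),
$$
with $k-2,p,q,p'\geq2$, since in all other cases the Ricci flat condition
forces every $K_{jl}$ to vanish. In the first two cases Lemma \ref{mult} gives
the statement. In the last two, $f_0$ must be a cone over a product of round
spheres with squared radii $(m_j-1)/(k-1)$. With two factors, the cone is
doubly rotational over a line, as in (i). Three factors would span $\R^{k+3}$,
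so their squared radii would add up to $1$, whereas the sum is
$(k-3)/(k-1)$.\qed
\vspace{2ex}

For the submanifolds in Theorem \ref{local}, the Einstein condition reduces to
ordinary differential equations, namely \eqref{V} and \eqref{ode} below.

\section{The complete case}

We first recall from \cite[Section 1]{DOV2} that on an Einstein manifold
$L^2\times_\varphi F^{n-2}$ with $\varphi$ non-constant,
\be\label{V}
\|\nabla\varphi\|^2=V(\varphi)=\varepsilon-\frac{\rho}{n-1}\varphi^2
+\frac{c}{\varphi^{n-3}},\qquad \mathrm{Hess}\,\varphi=\tfrac12V'(\varphi)I.
\ee
Here $c$ is a constant and $F^{n-2}$ is Einstein with Ricci curvature
$(n-3)\varepsilon$.

Until the end of Proposition \ref{three} we assume that $M^n$ is complete and
simply connected, that $\rho\geq0$, that the sectional curvature is not
constant, and that the curvature tensor has trivial nullity on a dense set. The
last condition is automatic if $\rho>0$.

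\begin{lemma}\label{adapted}
At a general point with $\nu=0$, let $\mathcal U$ be a subspace of dimension at
least two such that the curvature tensor $R$ is invariant under
$SO(\mathcal U)$. Then $\alpha(\mathcal U,\mathcal U^\perp)=0$.
\end{lemma}

\proof In a principal frame, write $j\sim l$ if $K_{jk}=K_{lk}$ for all
$k\neq j,l$. This is an equivalence relation. A skew-symmetric $A$ that
annihilates $R$ satisfies $A_{jl}(K_{jk}-K_{lk})=0$ for distinct $j,k,l$, so it
preserves the span of each class. Hence $\mathcal U$ lies in the span of one
class. We are done if that class has two elements or if its principal normals
coincide.

Suppose otherwise. Since the point is general, some index $k$ is not in the
class. The principal normals of the class lie on a line orthogonal to $\eta_k$,
so they take only two values. Thus we may assume that the class contains
$1,2,3$ with $\eta_1\neq\eta_2=\eta_3=\lambda\xi$, where $\|\xi\|=1$ and
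$\lambda>0$. Then $\eta_1-\eta_2$ is orthogonal to every $\eta_k$, $k\neq1$. So
these are multiples of $\xi$, and $\<\eta_1,\xi\>=\lambda$. The line $\R\xi$
meets the circle \eqref{circ} at $\lambda\xi$ and $\mu\xi$, where
$\lambda\mu=\rho$ and $\lambda+\mu=\<H,\xi\>$. The $n$ numbers
$\<\eta_k,\xi\>$ therefore belong to $\{\lambda,\mu\}\subset[0,\infty)$ and add
up to $\lambda+\mu$, and three of them equal $\lambda$. Hence all of them equal
$\lambda$, and all $K_{jk}$ equal $\lambda^2$. This is a contradiction.\qed
\vspace{2ex}

Among the general points with $\nu=0$, consider those with the largest number
of distinct principal normals. Let $O$ be a connected component of this open
set.

\begin{lemma}\label{global}
If a principal normal has multiplicity $m\geq2$ on $O$, then the rotations of
Lemma \ref{mult} extend to an isometric action of $SO(m+1)$ on $M^n$ for which
$f$ is equivariant.
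\end{lemma}

\proof The principal normals are parallel along the leaves, so no leaf reaches
the boundary of $O$. Thus the leaves are whole spheres, and $f$ has the form
\eqref{rot} on a tube around one of them. By Nomizu's theorem \cite{Nm}, local
Killing fields of a simply connected analytic manifold extend globally. As
$M^n$ is complete, the action of $SO(m+1)$ on the tube extends to $M^n$.

Let $X_{jk}$ be the standard generators. On the tube,
$\sum_{j<k}X_{jk}\otimes X_{jk}=\varphi^2\Pi$, where $\Pi$ is the orthogonal
projection onto the tangent space $\mathcal U$ of the orbits. By analyticity
this holds, with $\Pi$ of rank $m$, on the complement $M'$ of the fixed point
set, and it defines $\varphi>0$ there. The set $M'$ is connected and dense.
Again by analyticity, on $M'$ the tensor $R$ is invariant under
$SO(\mathcal U)$, and $\nabla_ZX_{jk}=Z(\log\varphi)X_{jk}$ for
$Z\in\mathcal U^\perp$. Lemma \ref{adapted} and continuity give
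$\alpha(\mathcal U,\mathcal U^\perp)=0$ on $M'$. Hence $\varphi^{-1}f_*X_{jk}$
is constant along curves orthogonal to the orbits.

Let $\gamma$ be such a curve starting in the tube. Integrating over the group,
we obtain
$$
f(g\gamma(t))=h(t)+\varphi(\gamma(t))\,gy_0,\qquad g\in SO(m+1),
$$
with $y_0\in\Sf^m$ fixed. Orthogonality to the orbits gives
$h'\perp\R^{m+1}$, so $h(t)$ stays in the axis. Every orbit in $M'$ is reached
by such a curve, and the lemma follows.\qed

\begin{proposition}\label{three}
If $f$ has at most three principal normals on $O$, then it is a product of two
round spheres, a Generalized Schwarzschild submanifold, or doubly rotational.
In the last case, $M^n=\R^{p+1}\times\Sf^q$ if $\rho=0$.
\end{proposition}

\proof Three multiple principal normals would require $n+3$ ambient
dimensions. Hence the multiplicities are $(p,q)$, $(1,p,q)$ or $(1,1,n-2)$,
with $p,q\geq2$. We apply Lemma \ref{global} to each multiple principal normal.
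In the first case $M^n$ is an orbit, so $f$ is a product of spheres.

In the second case, $SO(p+1)\times SO(q+1)$ acts with cohomogeneity one, and
$f$ has the form \eqref{dr} along a normal geodesic. The orbit space is an
interval because $M^n$ is simply connected. By equivariance, at an end point
one of the two spheres collapses. If $\rho=0$ the interval is a half-line.
Indeed, otherwise $M^n$ would contain a line or be compact with Killing fields,
and in both cases it would carry a nonzero parallel vector field.

In the third case, either $\varphi$ is constant or \eqref{V} holds on $M'$ with
$\varepsilon=1$. Here $c\neq0$, since the sectional curvature is not constant.
As $\|\nabla\varphi\|\leq1$ by \eqref{rot}, the function $\varphi$ is bounded
away from zero. Thus $M^n=L^2\times_\varphi\Sf^{n-2}$ and $f$ is globally
$(n-2)$-rotational. By \cite[Corollary 15]{DOV2}, a complete simply connected
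Einstein submanifold of this kind either carries the Generalized Schwarzschild
metric or is a Riemannian product of round spheres. In the latter case $h$ is
the standard sphere by Liebmann's theorem.\qed
\vspace{2ex}

Next we construct the doubly rotational examples.

\begin{proposition}\label{exist}
Let \eqref{dw} be either B\"ohm's Ricci flat metric or an Einstein metric of
non-constant sectional curvature on a compact manifold. Then \eqref{dr} defines
a smooth isometric embedding with codimension two.
\end{proposition}

\proof Set $A=(1-a'^2)/a^2$, $B=(1-b'^2)/b^2$ and $C=-a'b'/(ab)$. The Einstein
equations are
\be\label{ode}
\begin{gathered}
-a''/a=\rho-(p-1)A-qC,\qquad -b''/b=\rho-(q-1)B-pC,\\
p(p-1)A+q(q-1)B+2pqC=(n-2)\rho.
\end{gathered}
\ee
The function $W=1-a'^2-b'^2=a^2b^2(AB-C^2)$ therefore satisfies
\be\label{W}
(a^{2p-2}b^{2q-2}W)'=2a^{2p-2}b^{2q-2}(aa'+bb')(\rho-C).
\ee
It suffices to show that $W>0$ in the interior and that $W''>0$ at the end
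points. Indeed, $W$ is even and vanishes at an end point, so
$\psi=\int\sqrt W$ is then smooth and even there, and it is strictly monotone.
At an end point $t=0$ with $a(0)=0$, equations \eqref{ode} and \eqref{W} give
\be\label{end}
(p+1)\frac{b''}{b}=\frac{q-1}{b^2}-\rho,\qquad
\frac p2W''=(1+bb'')\Big(\rho+\frac{b''}{b}\Big).
\ee

Let $\rho=0$. Then $(a^{p-1}b^qa')'=(p-1)a^{p-2}b^q$, so $a'>0$ for $t>0$, and
likewise $b'>0$. The claim follows from \eqref{W} and \eqref{end}.

In the compact case $\rho>0$, and we normalize $\rho=n-1$. We show that
$A\geq1$, an estimate of the type proved in \cite{CSW}. Otherwise
$P=1-a'^2-a^2$ has a negative minimum, where $a>0$ and
$P'=-2a'(a''+a)=0$. If $a'=0$ there, which includes an end point with $b=0$,
then \eqref{ode} gives $a''<-a$. Hence $P''=-2a''(a''+a)<0$. If $a'\neq0$, then
$a''=-a$, and \eqref{ode} gives $b''=-b$ and $q(C-1)=(p-1)(1-A)>0$.
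Differentiating the first equation in \eqref{ode}, we find
$$
P''=2(p-1)P\,(a'^2/a^2+C)<0.
$$
Both cases are impossible at a minimum. Thus $A\geq1$, and similarly $B\geq1$.

It follows from \eqref{ode} that $C\leq1$. Equality at an interior point forces
$A=B=1$ there, which are the initial data of the round sphere. So $C<1$, and
$W>0$ wherever $C\geq0$. On a maximal interval where $C<0$, the derivatives
$a'$ and $b'$ have the same constant sign. By \eqref{W}, the function
$a^{2p-2}b^{2q-2}W$ is strictly monotone there. It is nonnegative at both ends,
hence positive inside. Finally, $B\geq1$ gives $b(0)\leq1$, and $b(0)=1$ is the
round sphere. Thus $1+bb''=(n-1)(1-b^2)/(p+1)>0$ at $t=0$, and \eqref{end}
gives $W''(0)>0$. The other end point is treated in the same way.\qed
\vspace{2ex}

\noindent{\it Proof of Theorem \ref{main}:}
By Hartman's splitting theorem \cite[Chapter 7]{DT}, a complete Euclidean
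submanifold of nonnegative Ricci curvature is a cylinder whose Euclidean factor
has dimension $\min\nu$. Thus $f=f_0\times id$, where $f_0$ has $\nu=0$ at some
general point.

At that point the curvature tensor has trivial nullity. Otherwise some $\eta_j$
would be orthogonal to all the other principal normals. These would then be
zero or antipodal to $\eta_j$, against Lemma \ref{circle}. By analyticity, the
nullity is trivial on a dense set. Now Theorem \ref{local} and Proposition
\ref{three} give the classification. Existence follows from \cite{DOV2} and
Proposition \ref{exist}.\qed
\vspace{2ex}

We shall use Moore's theorem \cite{Mo}: a Euclidean isometric immersion with
codimension two of a product of two manifolds without flat points is a product
of hypersurfaces.
\vspace{2ex}

\noindent{\it Proof of Theorem \ref{pos}:}
The first assertion is contained in Lemma \ref{circle} and Theorem
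\ref{local}. Part (ii) is Proposition \ref{three}, and the converse is
Proposition \ref{exist}. If $n\geq5$, at most three principal normals are
simple on $O$, so Lemma \ref{global} gives (iii). It remains to prove (i).

Let $n=4$ and write $\eta_j=H/2+re^{2i\theta_j}$. Then
$\eta_3+\eta_4=-r(e^{2i\theta_1}+e^{2i\theta_2})$, and similarly for the other
pairs. Let $c_2$, $c_3$ and $c_4$ be the cosines of
$\theta_1+\theta_2-\theta_3-\theta_4$, $\theta_1+\theta_3-\theta_2-\theta_4$
and $\theta_1+\theta_4-\theta_2-\theta_3$. Polarization gives
$$
K_{12}=K_{34}=r^2c_3c_4,\quad K_{13}=K_{24}=r^2c_2c_4,\quad
K_{14}=K_{23}=r^2c_2c_3.
$$
Order these numbers as $k_1\geq k_2\geq k_3$. Their sum is $\rho$, and both
halves $W^\pm$ of the Weyl tensor have eigenvalues $\lambda_j=k_j-\rho/3$. Let
$\Omega=\{k_3<0\}$.

If $\Omega$ is empty, the curvature operator is nonnegative, so $M^4$ is
symmetric by Tachibana's theorem \cite{Ta}. Since $W^+$ and $W^-$ have the same
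eigenvalues, $M^4=\Sf^2\times\Sf^2$. The theorems of Moore and Liebmann then
give (i).

Suppose that $\Omega$ is not empty. There no $c_j$ vanishes, so
$k_1k_2k_3>0$ and $k_2<0$. Hence $\lambda_1>0>\lambda_2$ on $\bar\Omega$, and
$k_2=k_3=0$ on $\p\Omega$. The function $u=(\lambda_2-\lambda_3)/\lambda_1$
thus satisfies $0\leq u<1$ on $\bar\Omega$ and vanishes on $\p\Omega$. We claim
that $u=0$. The sign of $\lambda_2$ plays the same role here as in the work of
Wu \cite{Wu} and LeBrun \cite{Le}.

Where the $\lambda_j$ are distinct, the Bianchi identity and the Weitzenb\"ock
formula for $W^+$ take the following form \cite{De}. There are $1$-forms
$p_1,p_2,p_3$ such that $d\lambda_1=p_2-p_3$ and
$$
\Delta\lambda_1=2\rho\lambda_1-2\lambda_1^2-4\lambda_2\lambda_3
+\frac{2\|p_3\|^2}{\lambda_1-\lambda_2}+\frac{2\|p_2\|^2}{\lambda_1-\lambda_3},
$$
together with the cyclic permutations of these equations. At a positive maximum
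of $u$ we have $2p_1=p_2+p_3-u(p_2-p_3)$. Substituting, we obtain
$$
\Delta\log u=8\lambda_1+\frac{4\lambda_2\lambda_3}{\lambda_1}
+\frac{1-u^2}{(9-u^2)\lambda_1^2}\Big\|p_2-p_3-\frac3u(p_2+p_3)\Big\|^2>0.
$$
This is impossible, and the claim follows.

By analyticity, two of the $k_j$ agree at every point of $M^4$. Suppose that
there are four distinct principal normals at some point, and that
$K_{13}=K_{14}$, say. Then $\eta_1-\eta_2$ is orthogonal to $\eta_3$ and
$\eta_4$, so these are multiples of $\eta_3-\eta_4$, which is orthogonal to
$\eta_1$. Hence $(k_1,k_2,k_3)=(\rho,0,0)$. This holds on an open set, and so
everywhere, against $\Omega\neq\emptyset$. Thus there are at most three
principal normals. Since doubly rotational submanifolds have dimension at least
five, Proposition \ref{three} gives (i).\qed
\vspace{2ex}

\noindent{\it Proof of Corollary \ref{cor}:}
Suppose that $\varphi$ is constant, so that $L^2$ has Gauss curvature $\rho$.
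If $\rho=0$, Theorem \ref{main} applies. If $\rho\neq0$, then $f$ is a product
of hypersurfaces by Moore's theorem. Hilbert's theorem gives $\rho>0$, and both
factors are round spheres by the theorems of Liebmann and Cartan--Fialkow.

Suppose that $\varphi$ is not constant. Then $L^2$ is not compact by
\cite[Theorem~1.2]{CSW}, and so $\rho\leq0$. By \eqref{V}, along a unit speed
geodesic of $L^2$ we have $\varphi''=V'(\varphi)/2$ on all of $\R$. Choose one
along which $\varphi$ is not constant.

Let $\rho<0$. If $c\leq0$, then $\varphi$ is convex along the geodesic. If
$c>0$, then $(\varphi-\varphi_0)^2$ is convex, where $\varphi_0$ is the zero of
the increasing function $V'$. In both cases $\varphi$ is unbounded. Over a
fixed point of the fiber, the curvature tensor of $M^n$ tends to that of
constant curvature $\rho/(n-1)$ as $\varphi\to\infty$. So there is a point at
which all sectional curvatures are negative. By Otsuki's lemma \cite{DT} the
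codimension is then at least $n-1$, a contradiction.

Let $\rho=0$. If $c\geq0$, then $\varphi$ is concave, positive and non-constant
on $\R$, which is impossible. Hence $c<0$ and $\varepsilon>0$, so $F^{n-2}$ is
compact and $H_{n-2}(M^n)\neq0$. Among the manifolds in Theorem \ref{main},
this happens only in case (i) with $k=n$.\qed
\vspace{2ex}

\noindent\emph{Problem:} Two cases of the classification of the complete
Einstein submanifolds of codimension two with non-constant sectional curvature
are not decided here. The first is whether four distinct principal normals can
occur when $\rho>0$ and $n\geq5$. The second is whether there is any example
with $\rho<0$, which Corollary \ref{cor} excludes only for warped products over
a surface.

\end{document}
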